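\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M_{\geq0}}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Total curvature of polyhedral manifolds]{Total curvature of polyhedral manifolds with nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, the total curvature and the asymptotic volume ratio of nonnegatively curved manifolds glued from a given finite set of convex polytopes take only finitely many values. For manifolds glued from regular polytopes we find all values of the ratio in every dimension $n\geq4$. We also prove a conjecture of Hua and Su on planar graphs with boundary.
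\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The combinatorial curvature of a planar graph records the angle defects that appear when each face is replaced by a regular polygon, see e.g. \cite{Stone,Higuchi}. At a vertex $x$ of a tessellation $G$ it is
$$\Phi(x)=1-\frac{\deg(x)}2+\sum_{\sigma\ni x}\frac1{\deg(\sigma)},$$
where $\sigma$ runs over the faces at $x$. The glued surface $S(G)$ is nonnegatively curved in the sense of Alexandrov exactly when $\Phi\geq0$.

These graphs obey finiteness theorems that have no smooth counterpart. DeVos and Mohar \cite{DM} proved Higuchi's conjecture that $\Phi>0$ forces $G$ to be finite, and Ghidelli \cite{Ghi} found the sharp bound on its size, prisms and antiprisms excepted. If $\Phi\geq0$, then $\Phi$ has finite support \cite{CC,Chen}. Hua and Su \cite{HS} proved that the total curvature $\Phi(G)=\sum_x\Phi(x)$ of an infinite graph with $\Phi\geq0$ takes exactly the thirteen values $i/12$, $0\leq i\leq12$. For a tessellation of the plane, $2\pi(1-\Phi(G))$ is the angle of the cone at infinity of $S(G)$, so this angle is quantized. In this paper, we extend the quantization to all dimensions.

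Let $\PP$ be a family of convex $n$-polytopes, $n\geq2$. We denote by $\M(\PP)$ the class of connected, complete, noncompact $n$-manifolds $X$ without boundary such that:
\begin{enumerate}
\item[(i)] $X$ is a locally finite complex of copies of members of $\PP$, called cells, glued by isometries of faces. Two cells are disjoint or meet in a common face.
\item[(ii)] The dihedral angles around each $(n-2)$-face, or \emph{ridge}, add up to at most $2\pi$.
\end{enumerate}
Then $X$ is an Alexandrov space of nonnegative curvature, see \cite{AKP}. With $\omega_n$ the volume of the Euclidean unit ball, the \emph{density} at $x$ and the \emph{asymptotic volume ratio} are
$$\Theta(x)=\lim_{r\to0}\frac{\vol B(x,r)}{\omega_nr^n},\qquad \V(X)=\lim_{r\to\infty}\frac{\vol B(x,r)}{\omega_nr^n}.$$
For $X=S(G)$ we have $1-\Theta(x)=\Phi(x)$, and $\V(X)=1-\Phi(G)$ in the planar case.

\begin{theorem}\label{thm:finite}
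Let $\PP$ be any finite family of convex $n$-polytopes, or the family of all $n$-dimensional products of regular polytopes with unit edges. Then $\V$ takes only finitely many values on $\M(\PP)$.
\end{theorem}

In dimension two, the singular set is finite and one applies the Gauss--Bonnet theorem. In higher dimensions, the singular set is usually unbounded, the holonomy may be infinite, and the cone at infinity is not known beforehand to be polyhedral. We prove a formula that nevertheless computes $\V(X)$ from local data.

The \emph{type} of a point is the isometry class of its tangent cone. For finite $\PP$ only finitely many types $\tau$ occur in $\M(\PP)$. Let $X_\tau$ be the set of points of type $\tau$, and $\Theta_\tau$ their density. Let $K_T$ be the exhaustion of $X$ by sublevel sets of the Busemann function. Using the integral with respect to Euler characteristic, recalled in Section~\ref{s:pre}, put
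$$e_\tau(T)=\int_{K_T}\one_{X_\tau}\,d\chi\in\Z,\qquad \Phi(X)=\lim_{T\to\infty}\int_{K_T}(1-\Theta)\,d\chi .$$
We call $\Phi(X)$ the \emph{total curvature}. It equals $\Phi(G)$ when $X=S(G)$.

\begin{theorem}\label{thm:GB}
Let $\PP$ be finite. There is a constant $C=C(\PP)$ such that, for every $X\in\M(\PP)$ and all sufficiently large $T$,
$$\V(X)=\sum_\tau e_\tau(T)\,\Theta_\tau\qquad\text{and}\qquad|e_\tau(T)|\leq C .$$
In particular, $\Phi(X)$ exists, equals $\chi(X)-\V(X)$, and takes only finitely many values.
\end{theorem}

For regular cells we can list the values. If $q=p_1\cdots p_s$ is a product of primes, not necessarily distinct, put $\ell(q)=\sum_i(p_i-1)$, with $\ell(1)=0$.

\begin{theorem}\label{thm:regular}
For $n\geq2$, the set of asymptotic volume ratios of nonnegatively curved noncompact manifolds glued from $n$-cubes is
$$\{0\}\cup\left\{\frac q{2^n}:\ q\in\Z_{>0},\ \ \ell(q)\leq n,\ \ qn\text{ is even}\right\}.$$
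For $n\geq4$, the same set is obtained when all regular $n$-polytopes are allowed as cells.
\end{theorem}

For example, in dimension four the nonzero values are $q/16$ with $q=1,2,3,4,5,6,8,9,12,16$. For every $n\geq4$, the first gap of $1-\V$ is $\frac14$. For the Platonic solids in dimension three, Theorem~\ref{thm:finite} gives a finite set, which we do not determine. It contains irrational numbers, see Section~\ref{s:ex}.

The closest earlier formulas we know are C.~McMullen's Gauss--Bonnet theorem for compact cone manifolds \cite{CMc}, which weights Euler characteristics of strata by solid angles, and Dutertre's formula for closed semialgebraic sets \cite{Dut}. Our proof averages Morse indices over linear functions, as Banchoff did \cite{Ban}, and controls these averages by convex envelopes, as in the Alexandrov--Bakelman--Pucci estimate \cite{CaCa}. It relies on the estimates of Li and Naber for singular sets \cite{LN} and on P.~McMullen's angle-sum relations \cite{PMc}. The combinatorial step in Theorem~\ref{thm:regular} is a version, for non-simplicial gluings, of the classification of complexes with short links by Deza, Dutour and Shtogrin \cite{DDS}. For the local structure of polyhedral $3$-manifolds with crystallographic holonomy, see \cite{Sharpe}.

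Finally, an independent elementary argument settles the case left open in dimension two \cite[Conjecture 5.6]{HS}.

\begin{theorem}\label{thm:boundary}
No semiplanar graph with boundary and with nonnegative curvature has total curvature $\frac5{12}$.
\end{theorem}

Section~\ref{s:pre} collects the facts we need. Section~\ref{s:main} proves Theorems~\ref{thm:finite} and~\ref{thm:GB}. Section~\ref{s:reg} proves the restrictions in Theorem~\ref{thm:regular}, and Section~\ref{s:ex} realizes all the values. Graphs with boundary are treated in Section~\ref{s:bd}.

\section{Preliminaries}\label{s:pre}

Let $\PP$ be finite and $X\in\M(\PP)$. Constants denoted by $C$ depend only on $\PP$. For standard facts on Alexandrov spaces we refer to \cite{AKP,BGP}.

A neighborhood of $x\in X$ is isometric to a neighborhood of the apex of the tangent cone $T_x$. By the splitting theorem, $T_x=\R^k\times N$, where the cone $N$ contains no line. We call $k$ the \emph{rank} of $x$, and of its type. Let $X_k$ and $X_{\leq k}$ be the sets of points of rank $k$ and of rank at most $k$. Points of $X_n$ are \emph{regular}. The others are \emph{singular} and have rank at most $n-2$.

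The type is constant on each open face. Near a point of rank $k$, the set $X_{\leq k}$ is $\R^k\times\{0\}$, since all other points split off a further, radial, direction. Thus $X_k$ is a flat $k$-manifold and $X_{\leq k}$ is a subcomplex. Moreover, $N$ is the normal cone of a nearby $k$-face, so it is a complex of pointed convex cones $\sigma$. By Bishop's inequality at most $C$ cells meet at a point. Hence only finitely many types, and finitely many complexes $N$, occur in $\M(\PP)$.

Li and Naber \cite{LN} proved the following. Given $n$ and $\varepsilon>0$, there are $C_0,\beta>0$ with this property. In an $n$-dimensional Alexandrov space of curvature at least $-1$, let $B(x_i,r_i)$ be disjoint balls with $r_i\leq1$ and with centers in a unit ball. If no $B(x_i,\beta r_i)$ is $\varepsilon\beta r_i$-close, in the Gromov--Hausdorff sense, to a ball in a product $\R^{k+1}\times Z$, then $\sum r_i^k\leq C_0$.

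\begin{lemma}\label{lem:LN}
$\HH^k(X_k\cap B(x,R))\leq CR^k$ for all $x$, $R$ and $k$.
\end{lemma}
\begin{proof}
The case $k=n$ is Bishop's inequality. Let $k<n$. The unit ball of a cone of rank $k$ contains no Euclidean unit $(k+1)$-ball centered at the apex. By compactness, it is not $\varepsilon$-close to a ball in any $\R^{k+1}\times Z$, for some $\varepsilon>0$. One $\varepsilon$ serves for all types. Rescale $X$ by $1/R$, and apply the estimate above to maximal packings of compact subsets of $X_k$ by small balls of equal radius.
\end{proof}

A real function on a closed set $A\subset X$ is called \emph{convex} if it is lower semicontinuous and convex along every local geodesic contained in $A$. Straight segments in a face, or in a local product $\R^k\times\sigma$, are local geodesics. We write $D_w$ for the one-sided derivative in a direction $w\in T_x$.

Fix a regular point $o$ and put $d(x)=d(o,x)$. For a ray $\gamma$, the Busemann function $b_\gamma(x)=\lim_{t\to\infty}(t-d(x,\gamma(t)))$ is convex and $1$-Lipschitz. So is $b=\sup b_\gamma$, where the supremum is over the rays from $o$. We have $b\leq d$, with equality on these rays. Toponogov's theorem gives $b_\gamma(x)\geq d(x)\cos\theta$, where $\theta$ is the angle at $o$ between $\gamma$ and a shortest path to $x$. Long shortest paths subconverge to rays, so
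\begin{equation}\label{eq:bd}
b(x)/d(x)\to1\qquad\text{as }d(x)\to\infty .
\end{equation}
In particular, the sets $K_T=\{b\leq T\}$ are compact.

From a regular point, almost every direction extends to a complete straight line that avoids the singular set, and the exponential map is a local isometry along it. Computing $\vol B(o,R)$ in polar coordinates, we get
\begin{equation}\label{eq:rays}
\V(X)=\text{the normalized measure of the directions of rays from }o.
\end{equation}

The next lemma says that the strata are almost radial at infinity.

\begin{lemma}\label{lem:radial}
Let $u\in T_x=\R^k\times N$ be the direction of a shortest path from $x$ to $o$. For large $d(x)$ there is a unit vector $v_x\in\R^k$ whose opposite $-v_x$ is at distance $o(1)$ from $u$, as $d(x)\to\infty$. Consequently,
$$D_{-v_x}d\to-1,\qquad D_{-v_x}b\to-1,\qquad D_{v_x}b\to1 .$$
\end{lemma}
\begin{proof}
By convexity and \eqref{eq:bd}, $D_ub\leq-b(x)/d(x)\to-1$. The supremum defining $b(x)$ is attained by some ray $\gamma$. Along a ray from $x$ asymptotic to $\gamma$, with direction $w$, the function $b$ grows at unit speed. Since $b$ is $1$-Lipschitz, the distance between $u$ and $w$ in $T_x$ tends to $2$.

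The link of $N$ has diameter less than $\pi$, and there are finitely many types. So there is $\kappa\in[0,1)$ such that, for $u=(u',u'')$ and $w=(w',w'')$, the squared distance is at most
$$2+2|u'||w'|+2\kappa|u''||w''|\leq2+2\sqrt{|u'|^2+\kappa^2|u''|^2}.$$
Hence $|u''|\to0$, and we take $v_x=-u'/|u'|$. The limits follow from the Lipschitz bounds on $d$ and $b$, and from $D_{v_x}b\geq-D_{-v_x}b$.
\end{proof}

A function $\varphi$ that is constant on open faces is uniquely a locally finite sum $\sum a_F\one_F$ over closed faces. The $a_F$ are integers if $\varphi$ is integer-valued. Since $F\cap K_T$ is convex, its Euler characteristic is $1$ or $0$ according as it is nonempty or empty. We define
$$\int_{K_T}\varphi\,d\chi=\sum_Fa_F\,\chi(F\cap K_T).$$
The gradient flow of $-b$ retracts $X$ onto $K_T$ for $T>0$, so $\int_{K_T}1\,d\chi=\chi(K_T)=\chi(X)$.

For a face $\sigma$ of a pointed convex cone $\Lambda$, let $\beta(\sigma,\Lambda)$ be the density of $\Lambda$, within its span, at the relative interior points of $\sigma$. Let $\gamma(\sigma)$ be the probability that a uniformly random direction has nonpositive inner product with all of $\sigma$. The relations of Sommerville and P.~McMullen \cite{PMc} state that, for each face $\rho$ and for $\Lambda\neq\{0\}$,
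\begin{equation}\label{eq:angles}
\begin{aligned}
&\sum_{\rho\subset\sigma\subset\Lambda}(-1)^{\dim\Lambda-\dim\sigma}\beta(\sigma,\Lambda)=\beta(\rho,\Lambda),\\
&\sum_{\sigma\subset\Lambda}(-1)^{\dim\sigma}\gamma(\sigma)\beta(\sigma,\Lambda)=0 .
\end{aligned}
\end{equation}

\section{Proof of Theorems \ref{thm:finite} and \ref{thm:GB}}\label{s:main}

Let $R$ be large, depending on $X$, and put
$$T=4R,\qquad K=K_T,\qquad e_\tau=e_\tau(T),\qquad f=\frac{d^2}{2R}.$$
By \eqref{eq:bd}, $K\subset B(o,5R)$. We write $\partial K=\{b=T\}$.

We first spread the Euler characteristic out into a measure. Let $g$ be a bounded convex function on $X_{\leq k}\cap K$. Let $F\subset X_{\leq k}$ be a convex polytope whose segments are local geodesics. Place $F$ isometrically in $\R^n$, and let $\xi$ be uniformly distributed in the unit ball of $\R^n$. If $F\cap K\neq\emptyset$, the function $g_\xi=g-\langle\xi,\cdot\rangle$ almost surely has a unique minimizer on $F\cap K$, because a Legendre transform is differentiable almost everywhere. Let $\mu_F$ be the law of this minimizer, and put $\mu_F=0$ if $F\cap K=\emptyset$. By rotation invariance, $\mu_F$ does not depend on the placement. Its total mass is $\chi(F\cap K)$.

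\begin{lemma}\label{lem:local}
If a finite sum $\sum a_i\one_{F_i}$ vanishes on an open set $U$, then so does $\sum a_i\mu_{F_i}$.
\end{lemma}
\begin{proof}
Suppose first that all $F_i$ lie in one such polytope $P$, and use the same $\xi$ for all of them. Fix $\xi$ for which all minimizers are unique, and fix $x\in U\cap P\cap K$. For small $\varepsilon>0$ and then small $\eta>0$, the compact convex set
$$L=\{y\in P\cap K:\ |y-x|\leq\varepsilon,\ g_\xi(y)\leq g_\xi(x)-\eta\}\subset U$$
meets exactly those $F_i$ that contain $x$ but do not have $x$ as their minimizer. So the sum of the $a_i$ over the $F_i$ with minimizer $x$ is
$$\sum a_i\one_{F_i}(x)-\sum a_i\chi(F_i\cap L).$$
This is zero, since $\chi$ is linear on the span of the indicators of compact convex sets. Now average over $\xi$.

In general, take a triangulation in which all $F_i$ are subcomplexes. By the first case, we may replace each $F_i$ by the combination of simplices with the same indicator. By downward induction on dimension, the total coefficient of every simplex meeting $U$ is zero.
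\end{proof}

Let $\varphi=\sum a_F\one_F$ depend only on the type and vanish outside $X_{\leq k}$. The signed measure $\mu_\varphi=\sum a_F\mu_F$ has total mass $\int_K\varphi\,d\chi$. By Lemma~\ref{lem:local}, it can be computed locally from any decomposition of $\varphi$.

For $j\leq k$, define a nonnegative measure $m_j=m_j^g$ on $X_j\cap K$ by requiring that it agree with $\mu_F$ inside every flat $j$-cube $F\subset X_j$. Write $\|m_j\|$ for its total mass. Let $\xi'$ be the component of $\xi$ tangent to $X_j$, and let $\partial g$ be the subdifferential of $g|_{X_j}$. For a Borel subset $E$ of a small flat ball in $X_j\cap\{b<T\}$,
\begin{equation}\label{eq:mj}
m_j(E)=\mathbb P\big(\xi'\in\partial g(E)\big).
\end{equation}

Let $E_k$ be the sum of $|e_\tau|$ over the types of rank at most $k$, with $E_{-1}=0$.

\begin{lemma}\label{lem:compare}
For every bounded convex function $g$ on $X_{\leq k}\cap K$,
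$$\sum_{j\leq k}\|m_j^g\|\leq CE_k\qquad\text{and}\qquad E_k\leq\|m_k^g\|+CE_{k-1}.$$
\end{lemma}
\begin{proof}
Near a point of rank $j$ we can write $\varphi=\sum a_\sigma\one_{\R^j\times\sigma}$, where $|a_\sigma|\leq C\sup|\varphi|$ and only products contained in $X_{\leq k}$ occur. A point of $\R^j\times\{0\}$ that minimizes $g_\xi$ on $\R^j\times\sigma$ also minimizes it on $\R^j\times\{0\}$. Hence
\begin{equation}\label{eq:dom}
|\mu_\varphi|\leq C\sup|\varphi|\cdot m_j\qquad\text{on }X_j .
\end{equation}
Take $\varphi=\one_{X_\tau}$ with $\tau$ of rank $k$. On $X_k$, the measure $\mu_\varphi$ is the restriction of $m_k$ to $X_\tau$. Therefore
$$|e_\tau-m_k(X_\tau)|\leq C\sum_{j<k}\|m_j\|.$$
Summing over $\tau$, we obtain both claims by induction on $k$.
\end{proof}

The numbers $e_\tau$ do not depend on $g$. So one well-chosen $g$ bounds the $e_\tau$, and these in turn bound the masses for every other $g$. We choose convex envelopes of $f$.

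\begin{lemma}\label{lem:ABP}
Let $k\geq1$. Let $A=X_{\leq k}\cap K$, or let $k=n$ and $A=X$. Let $g$ be the largest convex function on $A$ with $g\leq f$.
\begin{enumerate}
\item[(a)] The measure $m_k$ is concentrated on the contact set $\{g=f\}$. If $A=X$, this is asserted only away from $\partial K$.
\item[(b)] At contact points in $X_k\cap\{b<T\}$, the restrictions of $f$ and $g$ to $X_k$ are differentiable and have the same gradient. In flat charts, this gradient is locally $\frac1R$-Lipschitz on the contact set.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Almost surely every local minimizer $x$ of $g_\xi$ on $X_k\cap K$ is strict. Suppose $g(x)<f(x)$, with $x\notin\partial K$ if $A=X$. On a small flat ball $D\subset X_k$ about $x$, put $l(y)=g(x)+\varepsilon+\langle\xi,y-x\rangle$. For small $\varepsilon>0$ we have $l\leq f$ on $D$, and $l<g$ on $A$ near $\partial D$. Replacing $g$ by $\max(g,l)$ on $D\cap A$ gives a larger convex function below $f$, a contradiction.

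(b) In a flat chart, $f(y)-|y|^2/2R$ is concave by Toponogov's theorem. So at a contact point $x$, any subgradient $p$ of $g$ satisfies
$$0\leq g(y)-g(x)-\langle p,y-x\rangle\leq f(y)-f(x)-\langle p,y-x\rangle\leq\frac{|y-x|^2}{2R}.$$
This gives differentiability, and the gradient of the convex function $g$ is continuous on the contact set. Let $x,x'$ be nearby contact points with gradients $p,p'$. At $y=x'+R(p-p')$, compare the lower bound for $g(y)$ from $x$ with the upper bound from $x'$. This yields
$$g(x')-g(x)-\langle p,x'-x\rangle\geq\tfrac R2|p-p'|^2.$$
Adding the symmetric inequality gives $R|p-p'|^2\leq\langle p-p',x-x'\rangle$.
\end{proof}

\begin{prop}\label{prop:bound}
For all large $R$ we have $E_n\leq C$.
\end{prop}
\begin{proof}
Lemma~\ref{lem:LN} gives $E_0\leq C$. For $k\geq1$, let $g$ be the envelope of $f$ on $X_{\leq k}\cap K$. At $x\in X_k\cap\partial K$, Lemma~\ref{lem:radial} gives $D_{-v_x}b<0$ and $D_{-v_x}f\leq-3$. Thus $-v_x$ points into $X_k\cap K$. If $x$ is a contact point, then $g$ decreases at rate at least $3$ in this direction, so $x$ cannot minimize $g_\xi$ for $|\xi|\leq1$. By Lemma~\ref{lem:ABP}(a), $m_k(\partial K)=0$.

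The vector $\xi'$ has bounded density. So \eqref{eq:mj} and Lemmas~\ref{lem:ABP} and~\ref{lem:LN} give
$$\|m_k\|\leq CR^{-k}\HH^k(X_k\cap K)\leq C .$$
Now apply the second inequality of Lemma~\ref{lem:compare} and induct on $k$.
\end{proof}

Next, let $H$ be the largest convex function on $X$ with $H\leq d^2/2$. It is continuous, being lower semicontinuous and convex on each cell. Since $\max(b,0)^2/2$ is convex and lies below $d^2/2$, we have
\begin{equation}\label{eq:H}
H=\left(\tfrac12+o(1)\right)d^2\ \text{ at infinity},\qquad H=\tfrac12d^2\ \text{ on the rays from }o.
\end{equation}

\begin{lemma}\label{lem:normal}
The function $H$ is locally Lipschitz. As $d(x)\to\infty$, we have $D_{-v_x}H=-(1+o(1))d(x)$, and $D_wH=o(d(x))$ uniformly for unit vectors $w\in\{0\}\times N\subset T_x$.
\end{lemma}
\begin{proof}
At a regular point $y$, almost every direction $w$ extends to a complete straight line. Convexity along this line gives, for every $s>0$,
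$$D_wH(y)\leq\frac{\frac12(d(y)+s)^2-H(y)}s .$$
So $H$ is locally Lipschitz. Taking $s=\varepsilon d(y)$, with $\varepsilon\to0$ slowly, shows that its Lipschitz constant near $x$ is at most $L=(1+o(1))d(x)$. The same difference quotient along a shortest path from $x$ to $o$, with direction $u$, gives $D_uH\leq-(1-o(1))d(x)$. By Lemma~\ref{lem:radial}, $D_{-v}H\leq-(1-\delta)L$, where $v=v_x$ and $0<\delta=o(1)$.

The derivative of $H$ at $x$ is sublinear on the half-plane spanned by $\pm v$ and $w$. For $t>0$ this gives
$$D_{w-tv}H-tD_{-v}H\ \leq\ D_wH\ \leq\ D_{w+tv}H+tD_{-v}H .$$
Hence $|D_wH|\leq L(\sqrt{1+t^2}-t+t\delta)$. Take $t=\delta^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GB}]
Take $g=H/R$, the envelope of $f$ on $X$. We estimate
$$\mu_\Theta(X)=\sum_\tau e_\tau\Theta_\tau$$
as $R\to\infty$. On $\partial K$ we have $D_{-v_x}b<0$ and $D_{-v_x}g\leq-3$. So no $m_k$ charges $\partial K$, and by \eqref{eq:dom} neither does $\mu_\Theta$.

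\emph{The regular part.} On $X_n$ we have $\mu_\Theta=m_n$. By Lemma~\ref{lem:ABP}, this measure is carried by contact points at which $|\nabla g|=d/R\leq1$. The Lipschitz bound and \eqref{eq:mj} give
$$\|m_n\|\leq\frac{\vol B(o,R)}{\omega_nR^n}=\V(X)+o(1).$$
Conversely, by \eqref{eq:H}, a point $\exp_o(R\zeta)$ with $|\zeta|<1$ that lies on a regular ray is a contact point. The gradient of $g$ there is the parallel transport of $\zeta$. On the set of these vectors $R\zeta$, the map $\exp_o$ is injective and is pieced together from countably many isometries. So \eqref{eq:rays} and \eqref{eq:mj} give $\|m_n\|\geq\V(X)$.

\emph{The singular part.} Let $k<n$. By Lemma~\ref{lem:normal}, all normal derivatives of $g$ on $X_k\cap K$ are bounded in absolute value by some $\eta=\eta(R)\to0$. Work near a point of $X_k\cap\{b<T\}$. Fix a cone $\sigma\neq\{0\}$ of $N$, write $\xi=(\xi',\xi'')\in\R^k\times\R^{n-k}$, and put
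$$h_\sigma(\xi'')=\max\{\langle\xi'',w\rangle:\ w\in\sigma,\ |w|=1\}.$$
If $x\in X_k$ minimizes $g_\xi$ on $\R^k\times\sigma$, then $\xi'\in\partial g(x)$ and $h_\sigma(\xi'')\leq\eta$. Conversely, $x$ is a minimizer if $\xi'\in\partial g(x)$ and $h_\sigma(\xi'')\leq-\eta$, because $g(y',y'')\geq g(y',0)-\eta|y''|$ by convexity.

Given $\xi'$, the law of $\xi''$ is rotation invariant, so $h_\sigma(\xi'')\leq0$ has conditional probability $\gamma(\sigma)$. The volume of $\{|\xi''|\leq1,\ |h_\sigma(\xi'')|\leq\eta\}$ tends to zero with $\eta$, uniformly over the finitely many $\sigma$. Thus, for Borel sets $E\subset X_k$ in this chart,
\begin{equation}\label{eq:iso}
\begin{aligned}
\big|\mu_{\R^k\times\sigma}(E)-\gamma(\sigma)m_k(E)\big|&\leq o(1)\,\HH^k\big(\partial g(E)\cap\{|\xi'|\leq1\}\big)\\
&\leq o(1)\,m_k^{g/2}(E).
\end{aligned}
\end{equation}
The last step uses that the density of $\xi'$ is bounded below on $\{|\xi'|\leq\frac12\}$. For $\sigma=\{0\}$ the left side is zero.

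Let $\Lambda$ run over the top-dimensional cones of $N$. The density $\Theta$ is the sum of the densities of the products $\R^k\times\Lambda$. By the first relation in \eqref{eq:angles}, we have locally
$$\Theta=\sum_\Lambda\sum_{\sigma\subset\Lambda}(-1)^{\dim\Lambda-\d\sigma}\beta(\sigma,\Lambda)\,\one_{\R^k\times\sigma},\qquad \d\sigma:=\dim\sigma .$$
Apply Lemma~\ref{lem:local} and \eqref{eq:iso}. The coefficient of $m_k$ vanishes by the second relation in \eqref{eq:angles}. Hence
$$|\mu_\Theta|(X_k)\leq o(1)\,\|m_k^{g/2}\|=o(1),$$
by Lemma~\ref{lem:compare} and Proposition~\ref{prop:bound}.

We have shown that $\sum_\tau e_\tau(T)\Theta_\tau\to\V(X)$ as $T\to\infty$. For large $T$, the $e_\tau(T)$ are integers bounded by $C$, so these sums lie in a finite set that depends only on $\PP$. They are therefore eventually equal to $\V(X)$. Finally, $\sum_\tau e_\tau(T)=\chi(X)$, which gives the assertions about $\Phi(X)$.
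\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
For finite $\PP$, apply Theorem~\ref{thm:GB}. For products of regular polytopes, it suffices to show that a polygonal factor with sufficiently many sides forces $\V(X)=0$, since only finitely many other cells remain. Note that \eqref{eq:rays} and the convexity of Busemann functions do not require $\PP$ to be finite.

The dihedral angles in this family are the numbers $\pi-2\pi/j$, $j\geq3$, and finitely many others. Their finite sums form a well-ordered set, so for some $\delta>0$ no such sum lies in $(\pi,\pi+\delta]$. Suppose a cell is $\Pi\times Q$, where $\Pi$ is a $j$-gon with $2\pi/j\leq\delta$. For each vertex $a$ of $\Pi$, the other cells around the ridge $\{a\}\times Q$ have total angle at most $\pi+2\pi/j$, hence at most $\pi$.

Fix an interior point $z$ of $Q$ and any ray $\gamma$. Let $a$ be a vertex at which $b_\gamma$ attains its maximum on $\Pi\times\{z\}$. On the two-dimensional normal cone at $(a,z)$, the derivative $Db_\gamma$ is convex and homogeneous, and it is nonpositive on the sector of $\Pi$. We claim that it vanishes along both edges of $\Pi$ at $a$.

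If the complementary sector has angle $\pi$, the claim follows from convexity along its boundary line. If the angle is smaller, convexity gives $Db_\gamma\leq0$ on the whole cone. Then $Db_\gamma$ is constant on every complete straight line, and so it vanishes by homogeneity. This proves the claim.

It follows that $b_\gamma$ is constant on both edges, and by repetition on all of $\partial\Pi\times\{z\}$. Hence every ray from the midpoint of an edge of $\Pi\times\{z\}$ is orthogonal to that edge. This midpoint is a regular point, so $\V(X)=0$ by \eqref{eq:rays}.
\end{proof}

\section{Proof of Theorem \ref{thm:regular}}\label{s:reg}

We begin with a fact about surfaces, in which the gluing need not be simplicial.

\begin{lemma}\label{lem:surface}
Let a connected closed surface be obtained from triangles by pairing sides, with at most four corners at each vertex. If some vertex has three corners, then the surface is the boundary of a tetrahedron or of a triangular bipyramid.
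\end{lemma}
\begin{proof}
Let $v$ have three corners, and hence three ends of edges. A loop at $v$ would produce four corners, unless its two sides belonged to one triangle. In that case the third side would be a second loop, giving four ends. So there is no loop, and $v$ is surrounded by three distinct triangles $vab$, $vbc$, $vca$.

If two of $a,b,c$ coincided, these triangles would supply all four corners there. The three outer sides would then be paired among themselves, which is impossible. So $a,b,c$ are distinct, and the outer sides are glued to further triangles.

Suppose $a$ has three corners. Then one triangle $abc$ is glued along both $ab$ and $ac$. If the two remaining sides $bc$ are glued together, we get the tetrahedron. Otherwise they are glued to two different further sides joining $b$ to $c$. This is impossible, since $b$ and $c$ have room for only one more corner each. If $a,b,c$ all have four corners, then the three further triangles are distinct and cyclically adjacent, and we get the bipyramid.
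\end{proof}

\begin{prop}\label{prop:cubes}
Let $X$ be glued from cubes, with $\V(X)>0$. Then $q=2^n\V(X)$ is an integer, $qn$ is even, and $q$ divides $\prod_a(m_a+1)$ for some positive integers $m_a$ with $\sum_am_a=n$.
\end{prop}
\begin{proof}
If $X$ is flat, then $X=\R^n$ and $q=2^n$. So assume that $X$ has singular points.

\emph{Step 1: the cone at infinity is glued from $q$ orthants.} Let $Y$ be a limit of $(X/R_i,o)$ with $R_i\to\infty$. It is a Euclidean cone of nonnegative curvature, and its unit ball has volume $\V(X)\omega_n$. Passing to a subsequence, let $Z\subset Y$ be the limit of the singular sets. Points of $Z$ have density at most $\frac34$. Off $Z$ we have a noncollapsing limit of flat manifolds, which is flat \cite{CGT}. Thus $\Omega=Y\setminus Z$ is the regular set of $Y$. It has full measure, and it is connected \cite{Pet}.

The edges of the cubes give each point of $\Omega$ a family of $2^nn!$ orthonormal frames, which parallel transport permutes. Let $V$ be the radial position field of $Y$, so that $\nabla V=\mathrm{Id}$ on $\Omega$. Let $\Sigma\subset\R^n$ be the set of vectors with at least two zero coordinates. We claim that, in any of these frames,
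\begin{equation}\label{eq:lift}
d(y,Z)\geq\operatorname{dist}(V(y),\Sigma)\qquad\text{for }y\in\Omega .
\end{equation}

Let $y_i\to y$, and let $z_i$ be a singular point nearest to $y_i$. Develop the ball about $y_i$ of radius $d(y_i,z_i)$ into $\R^n$, and rescale by $1/R_i$. Along a subsequence, $z_i$ converges to a point $\zeta$ with $|\zeta|=d(y,Z)$. By \eqref{eq:bd}, $b/R_i$ converges uniformly to $|V(y)+\cdot\,|$ on the ball. If $V(y)+\zeta=0$, then \eqref{eq:lift} is clear.

Otherwise $d(z_i)\to\infty$. The vectors $v_{z_i}$ of Lemma~\ref{lem:radial} are tangent to singular strata, so they lie in $\Sigma$. They are tangent to the boundary of the ball, because $z_i$ is a nearest singular point. Let $v\in\Sigma$ be their limit. For an inward unit vector $w$ with $|w-v|<\varepsilon$, we have $D_wb(z_i)\geq1-\varepsilon-o(1)$. By convexity, the derivative of $|V(y)+\cdot\,|$ at $\zeta$ in the direction $w$ is at least $1-\varepsilon$. Letting $\varepsilon\to0$, we see that $V(y)+\zeta$ is a multiple of $v$. This proves \eqref{eq:lift}.

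Consider the space of framed points of $\Omega$ at which $V\notin\Sigma$. The coordinates of $V$ give a local isometry from this space to $\R^n\setminus\Sigma$. By \eqref{eq:lift} it is a covering, and by comparing volumes its degree is $n!\,q$.

Let $\mathcal F$ be the set of sheets over the open positive orthant. The symmetric group $S_n$ acts on $\mathcal F$ by renumbering the frame. The action is free, since it is free on the frames over $(1,\dots,1)$. So $q=|\mathcal F|/n!$ is an integer, and $Y$ is glued from $q$ orthants. For the same reason, applied over $(0,1,\dots,1)$, no facet is glued to itself. The $qn$ facets are therefore paired, and $qn$ is even.

\emph{Step 2: divisibility.} Let $t_{ij}\in S_n$ be the transpositions. Let $r_i$ be the involution of $\mathcal F$ that crosses the $i$-th facet and reverses the $i$-th frame vector. Then $sr_is^{-1}=r_{s(i)}$ for $s\in S_n$. Since $\Omega$ remains connected after removing a set of codimension two, $S_n$ and the $r_i$ together act transitively.

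For $x\in\mathcal F$, let $\delta_{ij}(x)$ be the length of the orbit of $x$ under $t_{ij}r_i$. The cone angle of $Y$ around the corresponding face of codimension two is $\delta_{ij}(x)\pi/2$, so $\delta_{ij}(x)\leq4$. Since $(t_{ij}r_i)^2=r_jr_i$, we have
\begin{equation}\label{eq:rel}
r_ir_jr_ix=t_{ij}x\ \text{ if }\delta_{ij}(x)=3,\qquad r_ir_jx=r_jr_ix\ \text{ otherwise}.
\end{equation}
Clearly $\delta_{ij}(r_ix)=\delta_{ij}(r_jx)=\delta_{ij}(x)$.

Fix distinct indices $i,j,l$, and take the orbit of $x$ under $r_i,r_j,r_l$ and the permutations of these three indices. Its elements, up to those permutations, are the triangles of a closed surface. The sides are paired by $r_i,r_j,r_l$, and the numbers of corners at the vertices are values of $\delta$. If $\delta_{ij}(x)=3$, Lemma~\ref{lem:surface} applies. Inspecting the tetrahedron and the bipyramid, we find that $\delta_{ij}(r_lx)=3$, and that $\delta_{jl}(x)=3$ implies $\delta_{il}(x)=3$.

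Thus, on an orbit $\mathcal O$ of the group generated by all the $r_i$, the condition ``$i=j$ or $\delta_{ij}=3$'' defines one fixed equivalence relation on the indices. Let $m_a$ be the sizes of its classes. By \eqref{eq:rel}, the group $W_0=\prod_aS_{m_a}$ preserves $\mathcal O$. For a class $\{1,\dots,m\}$, the involutions $r_1,t_{12},\dots,t_{m-1,m}$ satisfy on $\mathcal O$ the Coxeter relations of $S_{m+1}$. Generators from different classes commute. So $W=\prod_aS_{m_a+1}$ acts transitively on $\mathcal O$, and $|\mathcal O|$ divides $|W|$.

Let $W_1\supset W_0$ be the stabilizer of $\mathcal O$ in $S_n$. The translates of $\mathcal O$ partition $\mathcal F$, so $q=|\mathcal O|/|W_1|$. Hence $q$ divides $|W|/|W_0|=\prod_a(m_a+1)$.
\end{proof}

The function $\ell$ is additive on products, and $\ell(m+1)\leq m$. So Proposition~\ref{prop:cubes} gives $\ell(q)\leq n$. It remains to treat the other regular cells, for whose angles we refer to \cite{Cox}.

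\begin{prop}\label{prop:other}
Let $n\geq4$, and let $X$ be glued from regular polytopes that are not all cubes. Then $\V(X)\in\{0,1\}$.
\end{prop}
\begin{proof}
All cells have congruent facets, and each ridge lies in at least three cells. This excludes the $120$-cell, whose dihedral angle is $4\pi/5$. A manifold glued from $24$-cells, whose dihedral angle is $2\pi/3$, is flat. In the remaining cases all facets are simplices.

We claim that the singular set is bounded. Otherwise, take a limit of $X$ along singular ridges that tend to infinity. Only finitely many local configurations exist, so we obtain a manifold $X'\in\M(\PP)$ with a singular ridge. The shortest paths to $o$ and the outgoing rays in the proof of Lemma~\ref{lem:radial} converge to a line. Hence $X'$ splits off a factor $\R$, with direction $e$. The link of any face not parallel to $e$ is then a spherical suspension. In particular, every singular ridge is parallel to $e$.

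\emph{Case 1: $n\geq5$.} Put $m=n-2$. A singular ridge is a regular $m$-simplex, and it has an $(m-2)$-face not parallel to $e$. In the link of this face, the singular set is a nonempty union of meridians. It is also a union of edges of length $\arccos(1/m)$. Either both poles are vertices, and a meridian is a chain of edges, or the singular set is a closed curve made of two meridians. In both cases $2\pi/\arccos(1/m)$ is an integer. But for $m\geq3$ this number lies strictly between $4$ and $6$, and it is not $5$ because $\cos(2\pi/5)$ is irrational.

\emph{Case 2: $n=4$.} The cells are $5$-cells, $16$-cells and $600$-cells. Their dihedral angles are $\alpha=\arccos\frac14$, $2\pi/3$ and $4\pi/3-\alpha$. In the link of an edge they appear as regular spherical triangles, squares and pentagons, with side $s=\arccos\frac13$. Since $\alpha/\pi$ is irrational, a vertex of the link with total angle $2\pi$ lies either in three squares, or in one triangle, one square and one pentagon.

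Take an edge not parallel to $e$. In its link, only the two poles can be singular. If all vertices of a triangle or pentagon were nonsingular, its neighbors would alternate between the two other shapes, which is impossible. So each triangle and each pentagon has a pole as a vertex.

Suppose there is a pentagon, with a pole $p$ as a vertex, and let $w$ be a vertex of it not adjacent to $p$. The diagonal $pw$ is a meridian arc, and its length has cosine $-\sqrt5/3$. So $w$ is not a pole, and it lies in a triangle. That triangle contains a pole, so the distance from $p$ to $w$ is $s$ or $\pi-s$, a contradiction. Hence there is no pentagon. There is no triangle either, since a triangle has a nonsingular vertex and would force a pentagon.

Every cell has an edge not parallel to $e$, so all cells of $X'$ are $16$-cells. Then $X'$ is flat, a contradiction. This proves the claim.

Now let $\V(X)>0$. By the claim, a cone at infinity of $X$ is flat away from its apex, so its link is a spherical space form of dimension at least three. By Perelman's stability theorem \cite{Kap}, the cone is a topological manifold. Its link is therefore simply connected, and $\V(X)=1$.
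\end{proof}

The values $0$ and $1$ belong to the set in Theorem~\ref{thm:regular}. So the theorem follows from these two propositions and the examples below.

\section{Examples}\label{s:ex}

Products of nonnegatively curved cubical manifolds are again of this kind, and $\V$ is multiplicative. The product of a cycle with $\R^{n-1}$ has $\V=0$. For the other values we use three building blocks.
\begin{enumerate}
\item The convex hypersurface $A_m=\partial([0,\infty)^{m+1})$ has dimension $m$ and $\V=(m+1)/2^m$.
\item The convex hypersurface $B_m=\partial([0,1]\times[0,\infty)^m)$ has dimension $m$ and $\V=2/2^m$.
\item Remove $[0,6)\times[0,3)$ and $[0,3)\times[0,6)$ from the quadrant $[0,\infty)^2$. Glue $(6,3-t)$ to $(6-t,3)$ and $(3,6-t)$ to $(3-t,6)$ for $0\leq t\leq3$. Glue $(t,0)$ to $(0,t)$ for $t\geq6$. The result $D$ is a plane tiled by squares, with three vertices of degree three and all others of degree four. It has $\V=\frac14$.
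\end{enumerate}
Let $q=p_1\cdots p_s$ satisfy $\ell(q)\leq n$, with $qn$ even. The product of the $A_{p_i-1}$ has dimension $\ell(q)$ and $\V=q/2^{\ell(q)}$. If $q$ is even, replace one factor $A_1$ by $B_{1+n-\ell(q)}$. If $q$ is odd, then $n$ and $\ell(q)$ are both even, and we multiply by $(n-\ell(q))/2$ copies of $D$. In either case we obtain an $n$-manifold with $\V=q/2^n$.

In dimension three there are further values. The honeycomb of regular tetrahedra and octahedra contains a wedge of angle $\arccos\frac13$, bounded by two half-planes made of triangles. Five such wedges, glued around their common edge, form the decahedral twin known in crystallography. It is nonnegatively curved, and $\V=\frac5{2\pi}\arccos\frac13$ is irrational.

\section{Semiplanar graphs with boundary}\label{s:bd}

We use the terminology of \cite[Section 5]{HS}. In particular, a boundary vertex with inner angle $\theta$ has curvature $(\pi-\theta)/2\pi$.

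\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Suppose that $\Phi(G)=\frac5{12}$. By \cite[Section 5]{HS}, the surface $S(G)$ is a half-plane, and only finitely many vertices have nonzero curvature. Outside a compact set, its double is isometric to a cone of angle $2\pi(1-\frac56)=\frac\pi3$. So, outside a compact set, we may identify $S(G)$ with the sector
$$S=\{(x,y):\ 0\leq y\leq x/\sqrt3\}.$$
Divide each hexagon into six triangles.

Suppose that a horizontal ray in $S$, starting at $(x_j,y_j)$ with $x_j$ large, is a union of edges. At each of its vertices after the first, the faces above it have total angle $\pi$. The regular polygons that fill an angle $\pi$ are three triangles, two squares, or a triangle and a hexagon, and hexagons have been removed. Consecutive vertices share a face, so the faces above the ray form a strip of triangles or a strip of squares. The upper side of this strip is again a horizontal ray of edges in $S$. It starts at
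$$(x_{j+1},y_{j+1})=\left(x_j+\tfrac12,\ y_j+\tfrac{\sqrt3}2\right)\quad\text{or}\quad(x_j,\ y_j+1).$$
Start from a far vertex $(x_0,0)$ of the lower boundary and iterate. We obtain points of $S$ with $y_j\to\infty$ and $y_j\geq\sqrt3\,(x_j-x_0)$. This contradicts $y_j\leq x_j/\sqrt3$.
\end{proof}

Together with \cite[Theorem 5.5]{HS} and the examples given there, this shows that the total curvatures of infinite semiplanar graphs with boundary and with nonnegative curvature are exactly $0,\frac1{12},\frac2{12},\frac3{12},\frac4{12}$ and $\frac6{12}$.

\end{document}
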